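\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\overline{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSh}{\widehat{\mathcal{S}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[A short proof of the quantum McKay correspondence]
{A short proof of the quantum McKay correspondence for polyhedral singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite subgroup $G$ of $SO(3)$, Bryan and Gholampour expressed the
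Gromov-Witten partition function of the $G$-Hilbert scheme of $\C^3$ as a
product over the positive roots of an ADE root system. We give a short proof of
their formula, for all $G$ and in all genera. It uses no branched cover,
compactification, conifold transition or degeneration formula. The virtual class
pushes forward to a combination of divisors whose equations are products of
roots, and the invariants are read off from the weights of these equations. The
half of a BPS state carried by a root is the weight of that root divided by the
weight of $x^2+y^2+z^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G\subset SO(3)$ be a finite group of rotations, and let
\[
\pi:Y=G\text{-Hilb}(\C^3)\to\C^3/G
\]
be the Hilbert-Chow morphism, which is a projective crepant resolution
\cite{BKR}. The \emph{quantum McKay correspondence} of Bryan and Gholampour
\cite{BG} determines the Gromov-Witten theory of $Y$ from an ADE root system:
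every positive root that defines a non-zero curve class accounts for one half of
a genus zero BPS state, and there are no other states.

The function $x^2+y^2+z^2$ fibers $Y$ in surfaces, and the central fiber $S$ has
nodes. The proof in \cite{BG} removes the nodes by passing to a small resolution
of a branched double cover of $Y$, whose invariants are found by deformation. To
return to $Y$, it compactifies the bases of both fibrations, applies the Li-Ruan
theorem on conifold transitions \cite{LR}, and then applies the degeneration
formula of relative Gromov-Witten theory. We know of no other proof that covers
all $G$. The sequel \cite{BG-BPS} computes the sheaf-theoretic genus zero
invariants, case by case.

Here we keep the nodes and work with the deformation space $V$ of $S$ itself. We
may replace $Y$ by the threefold over a line in $V$. The surfaces containing
complete curves lie over a divisor in $V$, the discriminant, and a general line
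gives one $(-1,-1)$-curve for each point where it meets this divisor. Our line
can lie inside the discriminant, but it still has an \emph{equivariant}
intersection number with each component. This is the weight of the equation of
the component divided by the weight of the coordinate on the line. The equation
is a product of roots, each of weight $1$, and the coordinate has weight $2$.
The formula follows.

Perturbing a curve in $V$ to produce $(-1,-1)$-curves is the method of Friedman
\cite{Fr} and Bryan, Katz and Leung \cite{BKL} for isolated singularities. It is
also how the double cover is treated in \cite{BG}. The description of the
discriminant by orbits of roots is in \cite{BKL} and in Nabijou-Wemyss
\cite{NW}. Maulik and Pandharipande \cite{MP} express the invariants of compact
$K3$ fibrations through intersection numbers with divisors in a moduli space.
Deformation to root hyperplanes is used to compute equivariant invariants of
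smooth symplectic resolutions in \cite{BG-ADE,Ma,BMO}. What we add is the
equivariant count of \S\ref{subsec:count}, which allows a singular central fiber
and non-compact moduli spaces at once, and the reduction to a line in
\S\ref{subsec:line}.

\subsection{The main result}\label{subsec:main}

The torus $T=\C^*$ acts on $\C^3$ by scalars, and hence on $Y$. We say that a
function $\phi$ has \emph{weight} $k$ if $\phi(s\cdot y)=s^k\phi(y)$ for
$s\in T$. Thus
\[
\epsilon=x^2+y^2+z^2:Y\to\C
\]
has weight $2$. The cone $Q=\{x^2+y^2+z^2=0\}\subset\C^3$ is $\C^2/\{\pm1\}$, so
that
\[
X=Q/G=\C^2/\Gh
\]
is an ADE singularity, where $\Gh$ is the preimage of $G$ in $SU(2)$. Let
$\Sh\to X$ be its minimal resolution. The exceptional curves are the simple
roots of a root system $R\subset H_2(\Sh,\Z)$, with positive roots $R^+$.

Boissi\`ere and Sarti \cite[Theorems~1.1 and~8.1]{BS} construct a morphism
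$f:\Sh\to Y$ over $\C^3/G$. Its image $S$ is the partial resolution of $X$
obtained from $\Sh$ by contracting a set $I$ of exceptional curves to nodes. The
other exceptional curves map isomorphically onto the components of
$\pi^{-1}(0)$. The elements of $I$ are called \emph{binary roots}. We put
\[
c=f_*:R^+\to H_2(Y,\Z),\qquad R'=\{\alpha\in R^+:c(\alpha)\ne0\}.
\]

For $\beta\neq0$, the genus $g$ Gromov-Witten invariant of $Y$ is the residue
\begin{equation}\label{eq:def}
N^g_\beta(Y)=\int_{[\M_g(Y,\beta)^T]^{\vir}}\frac{1}{e(N^{\vir})}\ \in\Q.
\end{equation}
When $\M_g(Y,\beta)$ is compact, this is the degree of its virtual class. The
reduced partition function is
\[
Z^Y(q,\lambda)=\exp\Big(\sum_{g\ge0}\sum_{\beta\ne0}
N^g_\beta(Y)\,q^\beta\lambda^{2g-2}\Big).
\]

\begin{thm}[Bryan-Gholampour]\label{thm:main}
For every finite subgroup $G\subset SO(3)$,
\[
Z^Y(q,\lambda)=\prod_{\alpha\in R'}\ \prod_{m=1}^\infty
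\left(1-q^{c(\alpha)}e^{im\lambda}\right)^{m/2}.
\]
Equivalently, the Gopakumar-Vafa invariants of $Y$ are
$n^0_\beta=\frac12|c^{-1}(\beta)|$ and $n^g_\beta=0$ for $g>0$.
\end{thm}

As usual, the coefficient of $q^\beta$ in the product is summed to a rational
function of $e^{i\lambda}$ and then expanded at $\lambda=0$.

\begin{rem}
In \cite[Theorem~1]{BG} the product is printed with $-e^{i\lambda}$ in place of
$e^{i\lambda}$. The same sign appears there in the contribution of a single
$(-1,-1)$-curve. It is a misprint, since it would turn the sine in
\eqref{eq:cover} below into a cosine. The Gopakumar-Vafa form of
Theorem~\ref{thm:main} is exactly that of \cite[\S1.2.2]{BG}.
\end{rem}

\subsection{An application to other weights}

The proof uses little about $Y$. It applies to any smooth $T$-threefold,
equivariantly projective over an affine cone, with a function of weight $w>0$
whose zero scheme is a partial resolution of an ADE singularity. If the roots,
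as functions on the base of the simultaneous resolution, have weight $k$, then
the same argument gives
\[
n^0_\beta=\frac kw\,|c^{-1}(\beta)|,\qquad n^g_\beta=0\quad(g>0).
\]
Theorem~\ref{thm:main} is the case $k=1$, $w=2$. For a small resolution of
$xy=z^2-t^{2k}$ and the function $t$, we have $w=1$ and a single positive root.
We get $n^0=k$, in agreement with \cite{BKL}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}\label{subsec:overview}

Chow groups have rational coefficients, and $A^T_*$ denotes equivariant Chow
groups \cite{EG}. We use three standard facts from Gromov-Witten theory.

\smallskip\noindent\emph{Base change} (\cite{Be}, \cite[\S7]{BF}).
For a smooth quasi-projective family over a smooth base $P$, the stack $M$ of
stable maps to the fibers has a virtual class. Its Gysin pullback
$p^![M]^{\vir}$ to a point $p\in P$ is the virtual class for the fiber over $p$.
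The class is equivariant if the family is, and then the identity holds
equivariantly at a fixed point $p$.

\smallskip\noindent\emph{Localization} \cite{GP}.
If $\iota$ is the inclusion of the fixed stack $M^T$, then
$[M]^{\vir}=\iota_*\big([M^T]^{\vir}/e(N^{\vir})\big)$ once the equivariant
parameter is inverted.

\smallskip\noindent\emph{Multiple covers} (\cite[Theorem~3]{FP}, with the genus
$0$ and $1$ cases recalled there). A $(-1,-1)$-curve is a smooth rational curve
in a threefold with normal bundle $\cO(-1)\oplus\cO(-1)$. The contribution
$K^g_\beta(\gamma)$ of such a curve of class $\gamma$ to $N^g_\beta$ is given by
\begin{equation}\label{eq:cover}
\begin{aligned}
\sum_{g,\beta}K^g_\beta(\gamma)\,q^\beta\lambda^{2g-2}
&=\sum_{d\ge1}\frac{q^{d\gamma}}{d\,\big(2\sin(d\lambda/2)\big)^2}\\
&=\sum_{m\ge1}m\log\left(1-q^\gamma e^{im\lambda}\right).
\end{aligned}
\end{equation}
The second equality comes from $(2\sin(x/2))^{-2}=-e^{ix}/(1-e^{ix})^2$.

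\smallskip
We will define a threefold $Y'$, lying over a line in the deformation space of
$S$, and prove that for all $g\ge0$ and $\beta\ne0$
\begin{align}
N^g_\beta(Y)&=N^g_\beta(Y'),\label{eq:line}\\
2N^g_\beta(Y')&=\sum_{\alpha\in R'}K^g_\beta(c(\alpha)).\label{eq:count}
\end{align}
Together with \eqref{eq:cover}, these give both forms of Theorem~\ref{thm:main}.
We describe the deformation space in \S\ref{subsec:geometry}. Equation
\eqref{eq:line} is Lemma~\ref{lem:line}, and \eqref{eq:count} is
Proposition~\ref{prop:count}.

\subsection{Geometry of $S$ and its deformations}\label{subsec:geometry}

The surface $S$ is the scheme-theoretic fiber $\epsilon^{-1}(0)$. Indeed, the
axis of a rotation is not isotropic, so $G$ acts freely on $Q\setminus0$. Hence
$\epsilon^{-1}(0)$ agrees with $S$ away from $\pi^{-1}(0)$, which has dimension
at most one. A divisor in a smooth threefold is determined by its restriction to
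the complement of such a set.

Let $\h=H^2(\Sh,\C)$, so that the roots are linear functions on $\h$. Let $W$ be
the Weyl group, let $W_I$ be the subgroup generated by the reflections in the
elements of $I$, and put
\[
V=\h/W_I.
\]
We let $T$ act on $\h$ by scalars. By Chevalley's theorem $V$ is an affine
space. We fix homogeneous coordinates on it, which make it a representation of
$T$.

We need the classical theorem on simultaneous resolution, due to Brieskorn and
Tyurina, with Pinkham's extension to partial resolutions \cite{Pi}. We take it
from Katz and Morrison \cite[Theorem~1 and \S\S1,~6]{KM}. There are summaries in
\cite[\S2, Proposition~2.2]{BKL} and \cite[\S2]{NW}; see also \cite{SM} for the
graded families. By an \emph{affine cone} we mean the spectrum of a positively
graded algebra.

\begin{thm}\label{thm:classical}
There is a commutative diagram of $T$-varieties
\[
\begin{CD}
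\cSh @>>> \cS @>>> \cX\\
@VVV @VVV @VVV\\
\h @>>> V @>>> \h/W
\end{CD}
\]
in which $\cX$ is an affine cone, the upper arrows are projective, and the
following hold.
\begin{enumerate}
\item[(a)] The vertical maps are flat, and at the origin they are semi-universal
deformations of $\Sh$, $S$ and $X$. In particular, the Kodaira-Spencer map
$V=T_0V\to\Ext^1(\Omega_S,\cO_S)$ is an isomorphism.
\item[(b)] Let $h\in\h$ have image $v\in V$. The corresponding fiber of $\cX$
has at most ADE singularities, and $\cSh_h$ is its minimal resolution. The
surface $\cS_v$ is obtained from $\cSh_h$ by contracting the exceptional curves
whose classes lie in the span of $I$.
\item[(c)] The class of an irreducible exceptional curve in $\cSh_h$ is a
positive root vanishing at $h$. If $\alpha\in R^+$ and $h$ is a general point of
$\ker\alpha$, there is exactly one such curve. It is a $(-1,-1)$-curve in the
threefold over any smooth curve germ transverse to $\ker\alpha$ at $h$.
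\end{enumerate}
\end{thm}

The grading of $X$ here gives weight $j$ to an invariant of degree $2j$ on
$\C^2$. It is the one for which the deformation parameters have the degrees of
$W$ as their weights. (In type $A$ other gradings also have this property, and
the family $xy=\prod(z+h_i)$ is equivariant for all of them.) Since the
coordinates on $Q$ are quadratic forms on $\C^2$, the action on $X$ is the one
induced from $\C^3$. Therefore $Y$ and $\cS$ induce the same action on $S$.

A variety that is equivariantly projective over an affine cone has the homology
of its fiber over the vertex. Thus $H_2(Y)=H_2(S)=H_2(\cS)$, and we measure all
curve classes in this group.

A reflection in an element of $I$ changes only the coefficient of that simple
root. Hence $W_I$ permutes $R'$, and $c$ takes a constant value $c(O)$ on each
orbit $O\subset R'$. The product
\[
\delta_O=\prod_{\alpha\in O}\alpha
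\]
is $W_I$-invariant, so it is a function on $V$ \emph{of weight $|O|$}. Let
$D_O\subset V$ be its divisor of zeros, and let $D=\bigcup_OD_O$.

\begin{lem}\label{lem:disc}
The $D_O$ are distinct prime divisors, and the following hold.
\begin{enumerate}
\item[(i)] If $\cS_v$ contains a complete curve, then $v\in D$.
\item[(ii)] For general $v\in D_O$, the surface $\cS_v$ is smooth and contains
exactly one complete curve. This curve has class $c(O)$, and it is a
$(-1,-1)$-curve in the threefold over any line transverse to $D_O$ at $v$.
\item[(iii)] There is a closed subset $\Sigma\subset\cS$, projective over $V$,
that contains all complete curves and all singular points of the fibers $\cS_v$.
\end{enumerate}
\end{lem}

\noindent\textsc{Proof:} A non-constant invariant factor of $\delta_O$ is
divisible by one root in $O$, and hence by all of them. Since distinct positive
roots are not proportional, the $\delta_O$ are irreducible on $V$ and pairwise
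coprime. Statement (i) follows from (b) and (c).

A general point $h\in\ker\alpha$, for $\alpha\in O$, lies on no other root
hyperplane and has trivial stabilizer in $W_I$. Near $h$, the map $\h\to V$ is
therefore \'etale and identifies $\ker\alpha$ with $D_O$. By (b) and flatness,
it also identifies $\cSh$ with the pullback of $\cS$. So (ii) follows from (c).

The critical locus of $\cX\to\h/W$ is a closed subcone that meets the central
fiber only at the vertex. By the graded Nakayama lemma it is finite over $\h/W$.
By (b), its preimage in $\cS$ satisfies (iii). \qed

\subsection{Relating the Gromov-Witten theories of $Y$ and $Y'$}
\label{subsec:line}

The Kodaira-Spencer map of $\epsilon:Y\to\C$ is an equivariant linear map
$\C\to\Ext^1(\Omega_S,\cO_S)$. By (a) we may regard it as an equivariant linear
map
\[
\C\to V,\qquad t\mapsto tb_0,
\]
where the coordinate $t$ has weight $2$. Let $Y'\to\C$ be the pullback of $\cS$
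along this map. It has central fiber $S$ and is equivariantly projective over an
affine cone, so $H_2(Y')=H_2(S)$.

\begin{lem}\label{lem:line}
The threefold $Y'$ is smooth, and its invariants, defined as in \eqref{eq:def},
satisfy $N^g_\beta(Y')=N^g_\beta(Y)$.
\end{lem}

\noindent\textsc{Proof:} By construction, the conormal sequence
\[
0\to\cO_S\xrightarrow{\,d\epsilon\,}\Omega_Y|_S\to\Omega_S\to0
\]
has the same extension class as that of $S\subset Y'$. So there is a map
$\Omega_Y|_S\to\Omega_{Y'}|_S$ that sends $d\epsilon$ to $dt$ and induces the
identity on $\Omega_S$. Its weight zero component has the same two properties,
and is therefore an equivariant isomorphism. In particular $\Omega_{Y'}|_S$ is
locally free of rank three, so $Y'$ is smooth along $S$. The singular locus of
$Y'$ is closed and invariant, and every orbit has a limit point in $S$. Hence
$Y'$ is smooth.

The function $\epsilon$ induces a function of weight $2$ on $\M_g(Y,\beta)$,
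which must vanish on the fixed stack. The same holds for $t$ and $Y'$. Thus both
fixed stacks are equal to $F=\M_g(S,\beta)^T$. The class $[F]^{\vir}$ and the
complex $N^{\vir}$ are defined from the obstruction theory restricted to $F$.
This is obtained by duality from the derivative
$\varphi^*\Omega_Y\to L_{\mathcal C}$ of the universal map
$\varphi:\mathcal C\to Y$ over $F$, where $L$ denotes the cotangent complex.
Since $\varphi$ factors through $S$, the derivative depends on $Y$ only through
the equivariant map $\Omega_Y|_S\to L_S$. We have $L_S=\Omega_S$ because $S$ is
a reduced hypersurface, and we have just shown that this map is the same for $Y$
and $Y'$. So the two residues are equal. \qed

\subsection{The Gromov-Witten invariants of $Y'$}\label{subsec:count}

\begin{prop}\label{prop:count}
For all $g\ge0$ and $\beta\neq0$,
\[
2N^g_\beta(Y')=\sum_O|O|\,K^g_\beta(c(O))
=\sum_{\alpha\in R'}K^g_\beta(c(\alpha)).
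\]
\end{prop}

\noindent\textsc{Proof:} We consider all lines in $V$ at once. Let
$P=V\times V$ and
\[
\ell:\C\times P\to V,\qquad\ell(t,a,b)=a+tb.
\]
This map is equivariant for the action
$s\cdot(t,a,b)=\big(s^2t,\ s\cdot a,\ s^{-2}(s\cdot b)\big)$, and the point
$p_0=(0,b_0)\in P$ is fixed. Let $\cY\to\C\times P$ be the pullback of $\cS$
along $\ell$. It is flat over $P$, and its fiber over $p_0$ is $Y'$.

The locus where $\cY\to P$ is not smooth is a closed subset of the pullback of
$\Sigma$. By Lemma~\ref{lem:disc}(iii), its image in $\C\times P$ is closed. Let
$U$ be the complement of this image. It is an invariant open set containing
$\C\times\{p_0\}$, and it contains $\ell^{-1}(v)$ whenever $\cS_v$ is smooth.

Let $M$ be the stack of stable maps of genus $g$ and class $\beta$ to the fibers
of the smooth family of threefolds $\cY|_U\to P$. The relative canonical bundle
of this family is pulled back from $\omega_{\cS/V}$, which is trivial on $S$ and
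so has degree zero on $\beta$. Hence $[M]^{\vir}$ has dimension $\dim P$. Each
stable map lies over a single point of $U$, so we have an equivariant morphism
\[
\rho:M\to U.
\]
By Lemma~\ref{lem:disc}, $\rho$ is proper and its image lies in the union
$\Delta$ of the divisors $\Delta_O=U\cap\ell^{-1}(D_O)$. These are distinct
prime divisors, since $\ell$ is a projection in the coordinates $(t,a+tb,b)$.
They have dimension $\dim P$, so their classes form a basis of
$A^T_{\dim P}(\Delta)$. Therefore
\begin{equation}\label{eq:push}
\rho_*[M]^{\vir}=\sum_Om_O\,[\Delta_O]\quad\text{in }A^T_{\dim P}(\Delta)
\end{equation}
for some rational numbers $m_O$. We pull this identity back to two kinds of
points of $P$, using base change and the compatibility of Gysin maps with proper
pushforward.

\smallskip\noindent\emph{A transverse line.} Fix an orbit $O$. Let $p=(a,b)$,
where $a$ is a general point of $D_O$ and $b$ is transverse to $D_O$ at $a$. The
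line $a+tb$ meets $D$ in finitely many points. Forgetting the action and
applying $p^!$ to \eqref{eq:push}, we get an equality of zero-cycles on a finite
set. On the right, the coefficient of the point $t=0$ is $m_O$. On the left, by
Lemma~\ref{lem:disc}(ii), it is the contribution of one $(-1,-1)$-curve of class
$c(O)$. Thus
\[
m_O=K^g_\beta(c(O)).
\]

\noindent\emph{The line of $Y'$.} Normalize the equivariant parameter $u$ so
that the divisor of a function of weight $k$ has class $ku$. The divisor
$\Delta_O$ is cut out by $\delta_O\circ\ell$, so its class in $U$ is $|O|\,u$.
Pushing \eqref{eq:push} forward to $U$ and applying $p_0^!$ gives
\[
\rho_*[\M_g(Y',\beta)]^{\vir}=\sum_Om_O\,|O|\,u
\quad\text{in }A^T_*(\C)=\Q[u].
\]
The fixed stack maps to $0\in\C$. By localization and \eqref{eq:def}, the left
side is therefore $N^g_\beta(Y')\,[0]$. Finally $[0]=2u$, because $t$ has weight
$2$. Comparing the coefficients of $u$ proves the proposition. \qed

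\medskip
This establishes \eqref{eq:line} and \eqref{eq:count}, and with them
Theorem~\ref{thm:main}. \qed

\section{The $D_5$ case}\label{sec:D5}

We illustrate the count for the dihedral group of order six. The positive roots
are $h_i\pm h_j$ for $1\le i<j\le5$. The binary roots are $h_2-h_3$ and
$h_4\pm h_5$. The other simple roots, $h_1-h_2$ and $h_3-h_4$, give a basis of
$H_2(Y,\Z)$. The group $W_I\cong(\Z/2)^3$ has five orbits on the seventeen roots
in $R'$. In the table, $i\in\{2,3\}$ and $j\in\{4,5\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
O&h_1-h_i&h_i\pm h_j&h_1\pm h_j&h_1+h_i&h_2+h_3\\ \hline
c(O)&(1,0)&(0,1)&(1,1)&(1,2)&(0,2)\\
\text{weight of }\delta_O&2&8&4&2&1\\
n^0_{c(O)}&1&4&2&1&\frac12
\end{array}
\]
These are the values in \cite[\S4]{BG}. The fractional one comes from the root
$h_2+h_3$. It is fixed by $W_I$, so its divisor in $V$ has an equation of weight
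one.

\end{document}
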